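\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\key}{\mathsf{key}}
\newcommand{\capp}{\mathsf{cap}}
\newcommand{\gain}{\mathsf{gain}}
\newtheorem{new-claim}{Claim}

\begin{document}
\title{Maximum Matchings and Near-Popularity in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $G$ be a graph on $n$ vertices, each of which ranks its neighbors strictly. If $G$ is bipartite, then some maximum matching never
loses a vote against another maximum matching. This fails in general graphs, and one asks for a maximum matching that never loses by a
large ratio. The best bound on this ratio that we know of is linear in $n$.

We show that a ratio of $2^{O(\sqrt{\log n})} = n^{o(1)}$ can always be achieved, in polynomial time. The same holds for max-weight
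matchings under arbitrary edge weights. A ratio of $\Omega(\log n)$ is unavoidable. Our algorithm runs Gale-Shapley proposals on top of
Edmonds' blossoms, and its main ingredient is a way to give a blossom a preference order of its own.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $G = (V,E)$ be a simple graph on $n$ vertices. Each vertex ranks its neighbors in strict order and regards being unmatched as the worst
outcome. Two matchings $M$ and $N$ can be compared by a vote: we write $\phi(N,M)$ for the number of vertices that are better off in $N$
than in $M$. The following measure is due to McCutchen~\cite{McC08}.

\begin{definition}
Let $\mathcal{F}$ be a family of matchings. The \emph{unpopularity factor} of $M \in \mathcal{F}$ within $\mathcal{F}$ is the least
$c \in [0,\infty]$ such that $\phi(N,M) \le c\cdot\phi(M,N)$ for all $N \in \mathcal{F}$.
\end{definition}

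A factor of at most 1 is {\em popularity}~\cite{Gar75}, and a finite factor is Pareto-optimality within $\mathcal{F}$.

\paragraph{\bf Maximum matchings.}
When as many agents as possible have to be matched, $\mathcal{F}$ is the family of maximum matchings. For bipartite graphs this case is
well understood. Kavitha showed that a popular maximum matching always exists~\cite{Kav14} and that a cheapest one can be found in
polynomial time~\cite{Kav24}. But many markets in which size comes first are not bipartite; pairwise kidney exchange~\cite{RSU05} is the
standard example. Here a triangle with cyclic preferences already has no popular maximum matching, and deciding whether there is one is
NP-hard~\cite{CK21}.\footnote{It is shown in \cite{CK21} that deciding if a complete graph of even order has a popular matching is NP-hard.
In such a graph every matching extends to a perfect one, so the popular matchings are the popular maximum matchings.}

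So how close to popular can a maximum matching be in a general graph? Let a vertex of degree $d$ give the scores $1,\ldots,d$ to its
neighbors, and 0 to being unmatched. A maximum matching of largest total score has factor at most the maximum degree (see~\cite{BHHKW15}
for bounds of this kind). We know of no earlier bound that is sublinear in $n$. With ties there is none, even in $K_{r,r}$: if one side has
a common ranking and the other side is indifferent, then every perfect matching loses some vote by $r-1$ to $1$. We show that strict
preferences allow a subpolynomial factor in every graph. Logarithms are to base 2.

\begin{theorem}
\label{thm:main}
Given a graph $G$ with strict preferences and weights $w: E \to \mathbb{Q}$, we can find in polynomial time a max-weight matching whose
unpopularity factor within the max-weight matchings is $O(16^{\sqrt{\log n}})$.
In particular, every graph has a maximum matching whose unpopularity factor within the maximum matchings is $n^{o(1)}$.
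\end{theorem}

The factor cannot be made constant. The following is a simple consequence of a lower bound of Huang and Kavitha~\cite{HK13}. We do not
close the gap between the two theorems.

\begin{theorem}
\label{thm:lower}
There are arbitrarily large graphs in which every maximum matching has unpopularity factor $\Omega(\log n)$ within the maximum matchings.
\end{theorem}

\paragraph{\bf Background.}
The closest earlier result is by Huang and Kavitha~\cite{HK13}, for the family of {\em all} matchings of a general graph. They showed that
a factor of $O(\log n)$ can always be achieved and that there are graphs in which every matching has factor $\Omega(\log n)$. Their
matching need not be maximum.

In bipartite graphs, popular solutions also exist within the max-weight matchings, even under matroid constraints~\cite{CKTY24}.
Cs\'aji~\cite{Csa24} carried the bipartite algorithms over to general graphs by allowing half-integral matchings: he finds one that is
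popular among the max-weight {\em fractional} matchings. Odd-set constraints play no role there, whereas they are the main obstacle here.

\paragraph{\bf Our Techniques.}
The bipartite algorithms of \cite{Kav14,Kav24} run the Gale-Shapley algorithm~\cite{GS62} on many levels. We read a level as a transfer of
money in discrete units, as in \cite{CK81}: a vertex wants more money and uses its ranking to break ties. In a general graph, proposals may
run around an odd cycle. This is an odd party in the sense of Tan~\cite{Tan91,TH95}. We shrink it into a blossom, as in Edmonds'
algorithm~\cite{Edm65}.

The blossom has to take part in later proposals, so it needs a preference order. There is a natural choice, but it incurs an additive loss
at every level of nesting, and blossoms can be nested $\Theta(n)$ deep. Our main idea is a second construction that incurs {\em no} loss in
the largest child of the blossom. (Singling out a heavy child goes back to \cite{ST83}.) It applies when all the other children use a unit
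of money that is at least three times coarser. So we let the unit shrink by a factor of 3 whenever the size of a blossom grows by a factor
of $T$. Then there are $O(T\log_T n)$ additive losses and the units span a range of $3^{\log_T n}$. We take $T \approx 2^{\sqrt{\log n}}$.

Section~\ref{sec:nodes} defines the preferences of blossoms, Section~\ref{sec:cert} proves what they guarantee, and
Section~\ref{sec:algo} gives the algorithm.

\section{Offers and Blossoms}
\label{sec:nodes}

We first pass to perfect matchings. Let $G^+$ be $G$ together with $n+2$ {\em dummy} vertices, which are joined to each other and to all of
$V$ by edges of weight 0. Vertices in $V$ rank the dummies last. Each dummy ranks the other dummies above $V$.

\begin{lemma}
\label{lem:dummy}
Let $M^+$ have unpopularity factor $c$ within the max-weight perfect matchings of $G^+$. Then $M = M^+ \cap E$ is a max-weight matching of
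$G$, and its factor within the max-weight matchings of $G$ is at most $2c$.
\end{lemma}
\begin{proof}
Every matching of $G$ extends to a perfect matching of $G^+$ of the same weight, so $M$ has maximum weight. Let $N$ be another max-weight
matching and let $P$ be a component of $M \oplus N$. Then $M \oplus P$ has maximum weight too. Extend it to a perfect matching $N^+$ by
changing $M^+$ as follows. If two vertices become matched, pair up their dummies, both of which gain. If one vertex becomes matched and one
unmatched, move the dummy from the former to the latter. If two become unmatched, give them the ends of a dummy-dummy edge of $M^+$. The
number of dummies that lose is at most the number of vertices that become unmatched. Hence
$\phi(M\oplus P,M) \le \phi(N^+,M^+) \le c\cdot\phi(M^+,N^+) \le 2c\cdot\phi(M,M\oplus P)$. Now sum over $P$. \qed
\end{proof}

Theorem~\ref{thm:lower} follows by applying Lemma~\ref{lem:dummy}, with $w = 0$, to the graphs of \cite{HK13} in which every matching has
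factor $\Omega(\log n)$ within all matchings.

For Theorem~\ref{thm:main}, we may now assume that $G$ has a perfect matching and that $\mathcal{F}$ consists of the max-weight perfect
matchings. Edmonds' algorithm (\cite{Edm65}, see \cite[Chapter~26]{Sch03}) finds in polynomial time a set $E' \subseteq E$ and a laminar
family $\mathcal{L}$ of odd sets of size at least 3 with the following property: a perfect matching has maximum weight if and only if it
lies in $E'$ and has exactly one edge leaving each set in $\mathcal{L}$. Delete the edges outside $E'$, and replace $w(e)$ by minus the
number of sets in $\mathcal{L}$ that $e$ leaves. This does not change $\mathcal{F}$. Now let
\[ T = 2^{\lceil\sqrt{\log n}\,\rceil}, \qquad R = \lfloor \log_T n\rfloor, \qquad \Lambda = 3^R, \qquad K = 3(R+1)T, \qquad
\Gamma = 3K\Lambda n, \]
and multiply all weights by $\Gamma$. From now on, $w(e)$ is a multiple of $\Gamma$ and $|w(e)| \le n\Gamma$.

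\paragraph{\bf Nodes.}
A {\em node} $X$ is either a single vertex or a blossom (defined below). In both cases it is an odd set of vertices, and $G[X-v]$ has a
perfect matching for every $v \in X$. The {\em class} of $X$ is $j = \lfloor \log_T |X| \rfloor$ and its {\em unit} is $U_X = 3^{R-j}$.
The edges leaving $X$ are its {\em ports}. For a port $e$, let $v_X(e)$ be its endpoint in $X$, and let $W_X(e)$ be the maximum weight of a
perfect matching of $G[X - v_X(e)]$.

Fix a linear order on $V$. It induces a linear order $\lhd$ on the ports of any node: compare two ports by their endpoints in the node,
and if these coincide, let the edge preferred by this endpoint be the larger one.

Each port $e$ has a {\em price} $p_X(e)$ and a {\em cap} $\capp_X(e)$. For a single vertex these are $0$ and $\infty$. For a blossom both
are multiples of $U_X$. An {\em offer} for $X$ is a pair $(t,e)$, where $e$ is a port and the {\em transfer} $t$ is a multiple of $U_X$.
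Offers are ordered lexicographically by
\[ \key(t,e) \ = \ \bigl(\, t + p_X(e),\ \ p_X(e) - W_X(e),\ \ e \,\bigr), \]
with $\lhd$ in the last coordinate. The first coordinate is the {\em value} of the offer. An offer $(t,e)$ is a {\em position} if
$t < \capp_X(e)$, and an {\em overflow offer} otherwise.

\paragraph{\bf Demands.}
When $X$ is at position $g$, its {\em demand} on a port $e$ is
\[ D^g(e) \ = \ \min\{\, t \in U_X\mathbb{Z} \,:\, \key(t,e) > \key(g) \ \text{ or } \ t \ge \capp_X(e) \,\}, \]
and $X$ {\em accepts} $(t,e)$ if $t \ge D^g(e)$. If $g = (t,f)$ then $D^g(f) = t + U_X$. Moving from $g$ to the next lower position is
called {\em passing}; it lowers the demand on $f$ to $t$ and changes no other demand. A blossom has a highest position, where its demands
equal its caps. For an overflow offer $o$ we put $D^o = \capp_X$. So $D^o \ge D^g$ whenever $o$ is accepted at $g$.

The {\em opposite} of $(t,e)$ is $(w(e)-t,e)$, regarded as an offer for the node at the other end of $e$. Let $X$ and $Y$ be disjoint nodes
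with positions. The {\em margin} of an edge $e$ between them is the sum of their demands on $e$, minus $w(e)$. If the position of $X$ is on
an edge to $Y$, we say that $X$ {\em points to} $Y$. In this case ``$Y$ accepts'' means that $Y$ accepts the opposite of this position.

\paragraph{\bf Blossoms.}
A {\em ring} consists of disjoint nodes $C_0,\ldots,C_{2\ell}$, where $\ell \ge 1$, at positions $g_0,\ldots,g_{2\ell}$ such that
\begin{itemize}
\item each $C_i$ points to $C_{i+1}$ and $C_{i+1}$ accepts (indices are modulo $2\ell+1$);
\item every edge between two of these nodes has positive margin.
\end{itemize}
Write $d_i = D^{g_i}$. The two {\em ring offers} of $C_i$ are $g_i$ and the opposite of $g_{i-1}$; their edges are the {\em ring edges}.
The union $B$ of a ring is a {\em blossom} with {\em children} $C_0,\ldots,C_{2\ell}$. For a port $e$ of $B$ at $C_i$, let
$\capp_B(e) = d_i(e)$. Note that $U_B$ divides the unit of every child.

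Every position is called {\em valid}. An overflow offer of a blossom is valid if it is a valid offer of the child that contains the
endpoint of its edge.

\begin{lemma}
\label{lem:valid}
Let $Y$ be at position $g$. If $U$ is a power of 3 that divides $s$, and $D^g(e) \le s < D^g(e)+U$, then $(s,e)$ is a valid offer for $Y$.
In particular, $(D^g(e),e)$ is valid. Also, if $X$ points to $Y$ along an edge of positive margin and $Y$ accepts, then the accepted offer
is valid.
\end{lemma}
\begin{proof}
Either $U_Y$ divides $U$, or $U$ divides $D^g(e)$ and so $s = D^g(e)$. In both cases $(s,e)$ is an offer for $Y$. If $s < \capp_Y(e)$, we
are done. Otherwise $\capp_Y(e) \le s < \capp_Y(e)+U$. Since $\capp_Y(e)$ is a demand of a child, we can apply induction to this child. For
the last two statements take $U = 1$ and $U = U_X$, respectively. \qed
\end{proof}

\paragraph{\bf Prices.}
A blossom $B$ is {\em special} if exactly one child has the same class as $B$, and {\em ordinary} otherwise. For an ordinary blossom we set
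$p_B = -\capp_B$.

Let $B$ be special and let $U = U_B$. Number the ring so that the child of the same class is $H = C_0$. We call $H$ {\em heavy} and the
other children {\em light}. The unit of $H$ is $U$, and the light units are multiples of $3U$. Also $H$ is a blossom, since its class is
positive. Let $h$ be the value of $g_0$, and for every port $e$ of $H$ put
\[ q(e) \ = \ p_H(e) - h - U. \]
The offer $(-q(e),e)$ has value $h+U$, so $d_0 \le -q$. For an edge $x$ between $H$ and a light child $C_i$, let
\[ m(x) \ = \ d_i(x) - q(x) - w(x). \]
This is a multiple of $U$ and it is at least the margin of $x$, so $m(x) \ge U$. Call $x$ {\em tight} if $m(x) = U$.

Let $Y$ be $C_1$ or $C_{2\ell}$. The {\em anchor} of $Y$ is the $\lhd$-largest port of $Y$ among the tight edges between $Y$ and $H$ and
the ring edge between $Y$ and $H$. A port of $B$ at $Y$ is {\em promoted} if it is $\lhd$-larger than the anchor of $Y$. No other port is
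promoted. We set
\[ p_B(e) \ = \ \begin{cases} q(e) & \text{if $e$ is at $H$;}\\
-d_i(e) + U & \text{if $e$ is at a light child $C_i$ and is promoted;}\\
-d_i(e) & \text{if $e$ is at a light child $C_i$ and is not promoted.} \end{cases} \]

\paragraph{\bf Levels.}
The {\em level} $k(X)$ records the losses incurred inside $X$. A single vertex has level 1. An ordinary blossom has level
$3 + \max_i k(C_i)$. A special blossom has level $\max\{k(H),\ 3+\max_{i\ne 0} k(C_i)\}$.

\begin{lemma}
\label{lem:level}
Every node has level at most $K$.
\end{lemma}
\begin{proof}
Follow a chain of parent-to-child steps. A step from a special blossom to its heavy child costs nothing and every other step costs 3. At
most $R$ steps lower the class. Any other costly step goes from an ordinary blossom of some class $j$ to a child of class $j$. This blossom
has a second child of class $j$, so the size drops by at least $T^j$. Hence there are at most $T-2$ such steps for each $j$, and the level
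is at most $1 + 3(R + (R+1)(T-2)) \le K$. \qed
\end{proof}

\section{Certificates}
\label{sec:cert}

Let $f$ be a port of $X$. A {\em completion} of $X$ for $f$ is a perfect matching of $G[X - v_X(f)]$. Given a completion, its edges and $f$
are called {\em old} and all other edges are {\em new}.

A {\em segment} $Q$ is either a cycle in $G[X]$, or a path in $G[X]$ (possibly a single vertex) with two distinct ports, its {\em ends},
attached at its extremities. In both cases we require each of its vertices in $X$ to meet one old and one new edge of $Q$. If $f$ is an
end, then $Q$ is a {\em base segment}. We use the following notation.
\begin{itemize}
\item $|Q|$ is the number of new edges of $Q$ inside $X$. So a base segment with $|Q| = 0$ is a single vertex.
\item $w(Q)$ is the weight of the new edges of $Q$ inside $X$ minus the weight of its old edges inside $X$.
\item $L(Q)$ is the number of vertices of $Q$ in $X$ that prefer their old edge to their new edge.
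\end{itemize}
For a number $t$ and a function $D$ on the ports, let
\[ \gain(Q) \ = \ t\cdot[f \in Q] \ - \sum_{e \text{ a new end of } Q} D(e) \ - \ w(Q), \]
where $[\,\cdot\,]$ is 1 if the condition holds and 0 otherwise.

\begin{definition}
A completion {\em certifies $(t,D)$ at level $k$} if every segment $Q$ satisfies
\begin{equation}
\label{eq:cert}
\gain(Q) \ \ge \ \frac{U_X}{k}\,|Q| \ - \ k\Lambda\, L(Q).
\end{equation}
\end{definition}

This property is preserved if we raise $t$, lower $D$, or raise $k$. It is also preserved if we lower $t$ and $D$ by the same constant.

Gains add up as follows. Suppose a completion of a blossom consists of completions of its children and of old edges that pair up the
children, and suppose each child $C$ comes with a pair $(t_C,D_C)$. A segment $Q$ splits into segments $Q_i$ of the children, a set $N(Q)$
of new edges between children, and a set $O(Q)$ of old edges between children. Evaluate each end of $Q$ with the pair of the child that it
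is attached to. Then
\begin{equation}
\label{eq:split}
\gain(Q) = \sum_i \gain(Q_i) + \sum_{e \in N(Q)} \bigl(D_C(e) + D_{C'}(e) - w(e)\bigr) - \sum_{e \in O(Q)} \bigl(t_C + t_{C'} - w(e)\bigr),
\end{equation}
where $C,C'$ are the children joined by $e$. Moreover, $|Q| = \sum_i |Q_i| + |N(Q)|$ and $L(Q) = \sum_i L(Q_i)$.

The next lemma turns a certificate for prices into one for demands. It is where the tie-breaking in $\key$ is used.

\begin{lemma}
\label{lem:convert}
Suppose a completion $M$ of $X$ for $f$ certifies $(-p_X(f),-p_X)$ at level $k \le K$. Then $M$ has weight $W_X(f)$. Furthermore, if $g$ is
a position of negative value and $\key(t,f) \ge \key(g)$, then $M$ certifies $(t,D^g)$ at level $k+1$.
\end{lemma}
\begin{proof}
We drop the subscript $X$. An alternating cycle $Q$ inside $X$ has $w(Q) \le K\Lambda n < \Gamma$ by \eqref{eq:cert}, hence $w(Q) \le 0$.
So $M$ has maximum weight.

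Since $g$ has negative value, $D^g \le -p$. This settles all segments that avoid $f$. Let $Q$ be a base segment with new end $e$. Put
$\gamma = p(e)-p(f)$ and $\omega = W(e)-W(f)$. Switching along $Q$ yields a completion for $e$, so $w(Q) \le \omega$. Equality is attained
by some base segment with new end $e$: take the path in the symmetric difference of $M$ and a max-weight completion for $e$. Applying
\eqref{eq:cert} to that segment gives $\gamma - \omega \ge -K\Lambda n$.

The offer $(t-\gamma+U,e)$ has larger value than $(t,f)$, so $D^g(e) \le t-\gamma+U$. Thus the gain of $Q$ for $(t,D^g)$ is at least
$\gamma - w(Q) - U$, while its gain for $(-p(f),-p)$ is $\gamma - w(Q)$.
\begin{itemize}
\item If $L(Q) \ge 1$, then raising the level by 1 pays for the loss of $U \le \Lambda$.
\item If $w(Q) < \omega$, then $\gamma - w(Q) - U \ge \Gamma - K\Lambda n - \Lambda \ge U|Q|$.
\item Otherwise $\gamma - \omega \ge U|Q|/k$. So either $\gamma > \omega$, or $\gamma = \omega$ and $Q$ is a single vertex that prefers $e$
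to $f$. In both cases $\key(t-\gamma,e) > \key(t,f)$. Hence $D^g(e) \le t-\gamma$ and nothing is lost. \qed
\end{itemize}
\end{proof}

We can now state the main technical result. Only part~(a) is needed for the algorithm. Parts~(b) and~(c) are what allow a node to be a heavy
child at no cost.

\begin{theorem}
\label{thm:cert}
Let $X$ be a node.
\begin{itemize}
\item[(a)] For every valid offer $o = (t,f)$, some completion for $f$ certifies $(t,D^o)$ at level $k(X)$.
\end{itemize}
If $X$ is a blossom, then the following also hold.
\begin{itemize}
\item[(b)] For every port $f$, some completion for $f$ certifies $(-p_X(f),-p_X)$ at level $k(X)-2$.
\item[(c)] Let $g$ be a position whose transfer is a multiple of $3U_X$. Then $g$ has negative value, and every offer accepted at $g$ whose
transfer is a multiple of $3U_X$ has a larger key than $g$.
\end{itemize}
The completions can be computed in polynomial time.
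\end{theorem}

The proof is by induction. Each completion will be assembled from one completion of each child, which gives the running time. For a single
vertex, a segment with new end $e$ has gain 0 if $e$ is preferred to $f$, and gain $-\Lambda$ otherwise. So (a) holds. Now let $B$ be a
blossom.

\paragraph{\bf The standard completion.}
Let $f$ be a port of $B$ at $C_j$, and let $(t,f)$ be a valid offer for $C_j$ with $t \ge d_j(f)$. Give this offer to $C_j$. Pair up
$C_{j+1}$ with $C_{j+2}$, then $C_{j+3}$ with $C_{j+4}$, and so on, along ring edges. Give each of these children its ring offer on that
edge; this offer is valid by Lemma~\ref{lem:valid}. Complete every child by (a).

Each child $C_i$ now certifies its transfer together with $d_i$. In \eqref{eq:split}, the terms for $O(Q)$ vanish. The terms for $N(Q)$ are
margins, hence positive multiples of $U_B$. So the standard completion certifies $(t,\capp_B)$ at level $\max_i k(C_i)$. This proves (a) for
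all overflow offers of $B$.

\paragraph{\bf Ordinary blossoms.}
Taking $t = d_j(f)$ in the standard completion proves (b). All positions have negative value and all overflow offers have non-negative
value, which gives (c). Part~(a) for a position $o$ follows from (b) and Lemma~\ref{lem:convert} with $g = o$.

\subsection{Special blossoms}
Let $B$ be special, with $U, H, h, q, m$ as in Section~\ref{sec:nodes}. Put $\sigma = k(B)-2$. So $k(H) - 2 \le \sigma$, and every light
child has level at most $\sigma-1$. Call a multiple of $3U$ {\em coarse}. All weights are coarse, and so are all transfers and demands of
light children. Hence both ring offers of $H$ have coarse transfers. Part~(c) for $H$ now tells us that
\begin{equation}
\label{eq:heavy}
h \le -U, \quad \text{and both ring offers of $H$ have key at least } \key(g_0).
\end{equation}
In particular $q \ge p_H$. So for each port $x$ of $H$, the completion from (b) certifies $(-q(x),-q)$ at level $\sigma$. The margin of an
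edge between two light children is coarse, so it is at least $3U$.

Call a base segment of a light child {\em bare} if it is a single vertex that prefers its new end to its old end. The new end of a bare
segment is $\lhd$-larger than its old end.

\begin{new-claim}
\label{clm:surplus}
Let a light child $C_i$ be completed by (a) for a valid offer that equals $g_i$ or is accepted at $g_i$. If $Q$ is a base segment of $C_i$
that is not bare, then its gain with respect to $d_i$ is at least $U|Q|/\sigma - \sigma\Lambda L(Q) + U$.
\end{new-claim}
\begin{proof}
If $L(Q) \ge 1$, use $k(C_i) \le \sigma-1$. Otherwise $|Q| \ge 1$. Then the gain is at least $3U|Q|/\sigma$, and being positive and coarse
it is also at least $3U$. So it is at least $U|Q|/\sigma + U$. \qed
\end{proof}

\paragraph{\bf Proof of part (b).}
We pair up the children as in the standard completion. The light children are evaluated with the demands $d_i$, and $H$ is completed by (b)
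and evaluated with $-q$. Then in \eqref{eq:split}, a new edge $e$ at $H$ contributes $m(e) \ge U$, and a new edge between light children
contributes at least $3U$.

Suppose $f$ is at $H$. Then the terms for $O(Q)$ vanish, and promoted ends only increase the gain. So we are done.

Suppose $f$ is at a light child $C_j$, which gets the offer $(d_j(f),f)$. Now $H$ is paired with a child $Y \ne C_j$, which is $C_1$ or
$C_{2\ell}$. We join $H$ and $Y$ by the {\em anchor} $x$ of $Y$. If $x$ is the ring edge, then $Y$ gets its ring offer $(s,x)$. Otherwise
$x$ is tight, and $Y$ gets $(s,x)$, where $s$ is its demand on $x$. The term of $x$ in the sum over $O(Q)$ is $s - q(x) - w(x)$. This
equals $U$ if $x$ is not the ring edge, and it is at most $U$ by \eqref{eq:heavy} if it is. Thus the gain of a segment $Q$ for
$(-p_B(f),-p_B)$ is at least
\begin{equation}
\label{eq:debit}
\sum_i \gain(Q_i) + \sum_{e\in N(Q)} m(e) + U\cdot\#\{\text{promoted new ends of } Q\} - U\cdot[x \in Q]
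- U\cdot[f \in Q \text{ and $f$ is promoted}],
\end{equation}
where $m(e)$ denotes the margin if $e$ joins two light children. Set aside $U|Q_i|/\sigma - \sigma\Lambda L(Q_i)$ from each $Q_i$ and $U$
from each edge in $N(Q)$. This is enough for \eqref{eq:cert} at level $\sigma$. It remains to pay for the two negative terms out of what is
left.

The first negative term comes with a base segment of $Y$, and the second with a base segment of $C_j$. In either case, the old end of this
segment is the anchor of its child or is $\lhd$-larger than the anchor. If the segment is not bare, then it has $U$ left by
Claim~\ref{clm:surplus}. If it is bare, then its new end $e$ is $\lhd$-larger than the anchor, and there are three cases.
\begin{itemize}
\item If $e$ is a port of $B$, then it is promoted and contributes $U$ to \eqref{eq:debit}.
\item If $e$ goes to $H$, then it is not tight, by the choice of the anchor. So it has at least $U$ left.
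\item If $e$ goes to a light child, then it has at least $2U$ left.
\end{itemize}
Only in the last case can the same edge be asked to pay twice. This proves (b). \qed

\paragraph{\bf Proof of part (c).}
The completions just built for the ports at $H$ all agree outside $H$. By Lemma~\ref{lem:convert}, they and their restrictions to $H$ have
maximum weight. So $W_B - W_H$ is constant on the ports of $B$ at $H$. Hence $B$ and $H$ order the offers on these ports in the same way.

Let $g$ be a position of $B$ with coarse transfer. If $g$ is on a port at $H$, then its key in $H$ is at most that of $g_0$, so its value in
$B$ is at most $-U$. If $g$ is on a light port, then its transfer is at least $3U$ below the cap, so its value is at most $-2U$.

Let $o$ be an offer with coarse transfer that is accepted at $g$. If $o$ is a position, there is nothing to prove. An overflow offer on a
light port has non-negative value. An overflow offer on a port at $H$ is accepted by $H$ at $g_0$, so by (c) for $H$ its key in $H$ exceeds
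that of $g_0$. It therefore beats every position of $B$ on a port at $H$. It also has value at least $-U$ in $B$, so it beats $g$ when $g$
is on a light port. \qed

\paragraph{\bf Proof of part (a).}
Overflow offers have been dealt with, and positions of negative value are covered by (b) and Lemma~\ref{lem:convert}. The only other
positions are $o = (t,f)$, where $f$ is a promoted port at a light child $C_j$ and $t = d_j(f)-U$.

Take the standard completion for $(d_j(f),f)$, except that $H$ is completed by (b) for its ring edge. By \eqref{eq:heavy} and
Lemma~\ref{lem:convert}, this completion of $H$ certifies the transfer of its ring offer together with $d_0$, at level $\sigma+1$. So, as
before, the completion of $B$ certifies $(d_j(f),\capp_B)$ at level $\sigma+1$. We need it to certify $(t,D^o)$ at level $\sigma+2$.

Since $D^o \le \capp_B$, only base segments $Q$ matter. Let $e$ be the new end of $Q$ and let $A$ be its gain for $(d_j(f),\capp_B)$. Its
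gain for $(t,D^o)$ is at least $A - U$. If $L(Q) \ge 1$, the extra level pays for this loss. So assume $L(Q) = 0$.

\smallskip
\noindent{\em Case 1: $N(Q) = \emptyset$.} Then $Q$ is a segment of $C_j$. If it is not bare, Claim~\ref{clm:surplus} pays for the loss. If
it is bare, then $e$ is promoted too, so $p_B(e) - p_B(f) = A \ge 0$. Also $W_B(e) = W_B(f)$ and $f \lhd e$. Thus
$\key(t-A,e) > \key(o)$, and the gain is $t - D^o(e) \ge A \ge 0$, as required.

\smallskip
\noindent{\em Case 2: $N(Q) \ne \emptyset$.} Every edge of $N(Q)$ has margin at least $U$, so $A - U \ge U(|Q|-1)/(\sigma+1) \ge 0$. If
$A \ne U$, then also $A-U \ge U$, and these two bounds together give $A - U \ge U|Q|/(\sigma+2)$.

We show that $A = U$ is impossible. In that case $N(Q)$ consists of a single edge $x'$ of margin $U$, and all the segments $Q_i$ have gain
0. As $U$ is not coarse, $x'$ is incident to $H$. For the same reason $e$ is at $H$, since otherwise $A$ would be coarse. The segment of
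$C_j$ has gain 0, so it is bare, and its new end is $x'$. Hence $f \lhd x'$. So $x'$ is not tight, i.e., $m(x') \ge 2U$.

Consider the segment $Q'$ of $H$ that begins with $x'$. If its other end were the old edge of $H$, then $Q$ would continue into a light
child and would need a second edge in $N(Q)$ to reach $e$. So the ends of $Q'$ are $x'$ and $e$, and both are new. The gain of $Q'$ with
respect to $-q$ is non-negative. We have $d_0 \le -q$, and $-q(x') - d_0(x') = m(x') - U \ge U$. So the gain of $Q'$ with respect to $d_0$
is at least $U$, a contradiction. This finishes the proof of Theorem~\ref{thm:cert}. \qed

\section{The Algorithm}
\label{sec:algo}

The algorithm maintains a partition of $V$ into nodes, each at some position. Some nodes are matched in pairs; two matched nodes {\em hold}
opposite valid offers on an edge between them. A node that holds $o$ is {\em at rest} if it is at position $o$, or if $o$ is an overflow
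offer and the node is at its highest position. In both cases its demands are $D^o$.

\begin{theorem}
\label{thm:algo}
We can compute in polynomial time a partition of $V$ into nodes, all of them matched and at rest, such that every edge between two nodes has
positive margin.
\end{theorem}

Let us first see that this implies the main theorem.

\paragraph{\bf Proof of Theorem~\ref{thm:main}.}
Complete every node for the offer it holds, using Theorem~\ref{thm:cert}(a). Together with the edges between matched nodes, this gives a
perfect matching $M$ of $G$. Let $Q$ be an alternating cycle with respect to $M$, and define $|Q|$, $w(Q)$ and $L(Q)$ as for segments. Split
$Q$ along the nodes as in \eqref{eq:split}. All units and margins are at least 1, and all levels are at most $K$. So
\[ -w(Q) \ \ge \ |Q|/K - K\Lambda\, L(Q). \]
Hence $w(Q) \le K\Lambda n < \Gamma$, which means $w(Q) \le 0$. Thus $M$ has maximum weight.

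If $N$ is another max-weight perfect matching, then every cycle $Q$ of $M \oplus N$ has $w(Q) = 0$, and so $|Q| \le K^2\Lambda L(Q)$. This
cycle has $2|Q|$ vertices, of which $L(Q)$ prefer $M$. Summing over the cycles gives $\phi(N,M) \le 2K^2\Lambda\cdot\phi(M,N)$. Finally, let
$s = \sqrt{\log n}$. Then $R \le s$ and $T \le 2^{s+1}$, so $2K^2\Lambda \le 72(s+1)^2\,12^{s} = O(16^s)$. The reduction in
Lemma~\ref{lem:dummy} changes this by a constant factor. \qed

\subsection{Proposals, rotations and shrinking}
Initially every vertex is an unmatched node at position $(n\Gamma,e)$, where $e$ is its best edge. The algorithm runs in $n/2$ phases. A
phase starts from an unmatched vertex, the {\em root}, and ends by matching the node that contains it.

During a phase, each node is {\em outer}, {\em inner} or {\em neutral}. We grow a {\em path} $r_0,y_1,r_1,\ldots,y_s,r_s$ of nodes, whose
last node $r_s$ is the {\em tip}. At the start, the path consists of the root, which is outer, and all other nodes are neutral. An inner
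node off the path is {\em called} if the tip points to it and it accepts. We maintain the following invariants.
\begin{enumerate}
\item[(I1)] Every edge between two nodes has positive margin.
\item[(I2)] A matched node either is at the offer it holds, or accepts this offer.
\item[(I3)] The node $r_0$ is unmatched, the nodes $r_i$ are outer, and the nodes $y_i$ are inner. For $i \ge 1$, the node $y_i$ is matched
to $r_i$ and is at the offer it holds; moreover, $r_{i-1}$ points to $y_i$ and $y_i$ accepts.
\item[(I4)] A neutral node is either an unmatched vertex at its initial position, or it is at rest and matched to a neutral node. All other
nodes off the path form matched pairs of an outer node, which is at the offer it holds, and an inner node, which accepts the offer it holds.
\item[(I5)] Start at an outer node off the path and keep moving to the node pointed to. This {\em walk} alternates between outer and inner
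nodes, every node that it enters accepts, and it arrives at an outer node of the path or at a called node.
\end{enumerate}

\paragraph{\bf One step.}
Let the tip be at $(t,e)$ and point to $Z$. Let $o$ be the opposite offer. Apply the first rule that fits. In rules 2--7 the node $Z$
accepts $o$, so $o$ is valid by Lemma~\ref{lem:valid}.
\begin{enumerate}
\item {\em Pass.} If $Z$ does not accept $o$, the tip passes.

\item {\em Shrink.} Suppose $Z$ is outer. Let $r_j$ be $Z$ if $Z$ is on the path, and otherwise the node where the walk from $Z$ meets the
path. The nodes $r_j,y_{j+1},\ldots,r_s$, followed by the nodes of this walk off the path, form a ring. Replace them by their blossom. This
blossom is outer, is put at its highest position, and becomes the tip. It takes over the partner and the offer held by $r_j$, if any.

\item {\em Rotate.} Suppose $Z = y_j$. For $j \le i \le s$, rematch $r_i$ to the node it points to, with $r_i$ holding its position. No node
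moves. Remove $y_j,\ldots,r_s$ from the path.

\item {\em Augment.} Suppose $Z$ is unmatched. Rematch every $r_i$ to the node it points to, with $r_i$ holding its position. Put all
matched nodes at rest and end the phase.
\end{enumerate}
In the remaining rules $Z$ is off the path, is inner or neutral, and holds some offer $o'$.
\begin{enumerate}
\setcounter{enumi}{4}
\item {\em Redirect.} If $Z$ would not accept $o$ when at rest, then $Z$ moves to $o$ and the tip passes.

\item {\em Extend.} If $o'$ is a position, then $Z$ moves to $o'$. Append $Z$ to the path as an inner node and its partner as an outer node.

\item {\em Expand.} Otherwise $o'$ is an overflow offer. Replace $Z$ by its children, at their ring positions. Number the ring so that $o'$
is an offer for $C_0$, and let $e$ be at $C_j$. Now $C_0$ holds $o'$, and for $1 \le i \le \ell$ the children $C_{2i-1}$ and $C_{2i}$ are
matched and hold ring offers.
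\begin{itemize}
\item If $Z$ was inner and $j$ is even, make $C_0,C_2,\ldots,C_j$ inner and $C_1,C_3,\ldots,C_{j-1}$ outer.
\item If $Z$ was inner and $j$ is odd, make $C_0$ inner and append $C_j,\ldots,C_{2\ell}$ to the path, labeled alternately inner and outer.
\end{itemize}
All the other children (all children, if $Z$ was neutral) become neutral and are put at rest.
\end{enumerate}

Rule~3 is the elimination of a rotation, as in \cite{Irv85}. The walks take the place of Edmonds' alternating tree: they ensure that an
outer node never has to move up again within a phase.

\paragraph{\bf Proof of Theorem~\ref{thm:algo}.}
We use the following two claims, which are proved in the appendix. Let $\Phi = 3n^2\Gamma$. This is polynomial in $n$.

\begin{new-claim}
\label{clm:inv}
The rules are well defined and they maintain (I1)--(I5).
\end{new-claim}

\begin{new-claim}
\label{clm:range}
At all times, all demands lie between $-\Phi$ and $2\Phi$.
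\end{new-claim}

Consider one phase. A blossom created in this phase is outer, so it is not expanded in this phase. These blossoms form a laminar family, and
so do the blossoms that existed when the phase began. Hence rules 2 and 7 are applied $O(n)$ times, and $O(n)$ nodes occur in all.

An outer node stays outer until it is shrunk or the phase ends, and meanwhile it moves only by passing. By Claim~\ref{clm:range}, it passes
$O(|E|\Phi)$ times. This bounds the applications of rules 1 and 5.

After a rotation, the former tip is at the offer it holds. When it is next the tip, it points to its partner, which is at the opposite offer
and so does not accept. Hence it passes before it triggers another rotation. So the number of rotations is at most the number of passes plus
the number of nodes.

Rule~6 lengthens the path, and only rules 2 and 3 shorten it. Thus a phase has polynomially many steps, each of which takes polynomial time.
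Every phase reduces the number of unmatched nodes by 2. After the last phase all nodes are matched and at rest, and (I1) holds. \qed

\section*{Appendix}

\paragraph{\bf Proof of Claim~\ref{clm:inv}.}
Initially every demand is $n\Gamma+\Lambda$, so all margins are positive. By (I2), putting a node at rest never lowers a demand. So the
invariants hold at the start of each phase.

We use two observations. First, a node at a position does not accept that position. So if $r_i$ (for $i \ge 1$) points to a node that
accepts, then $r_i$ is not at the offer it holds, and by (I2) it accepts this offer. In other words, $y_i$ points to $r_i$ and $r_i$ accepts.
Second, $Z$ is the only node that can be called. So unless $Z$ is a called node, every walk arrives at the path.

\paragraph{Rule~1.}
The margin of $e$ becomes $t + D(e) - w(e)$, where $D(e)$ is the demand of $Z$. This is positive because $Z$ does not accept. The tip still
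accepts everything that it accepted before, and it now also accepts its previous position. So the other invariants persist.

\paragraph{Rule~2.}
The listed nodes are $r_j$ and some matched pairs, so their number is odd and at least 3. Each of them points to the next and the next one
accepts, by (I3), (I5) and the first observation. By (I1) they form a ring. The demands of the blossom equal those of its children, so no
margin changes. If $j \ge 1$, then $r_j$ accepts the offer it holds, so this is a valid overflow offer for the blossom. Walks that entered
the ring now end at the tip.

\paragraph{Rule~3.}
No demand changes. Each rematched $r_i$ is at the offer it now holds and its new partner accepts, so (I2) and (I4) hold. Each $y_i$ with
$i \ge j$ still points to $r_i$, which accepts by the first observation. A walk that enters $r_i$ for some $i \ge j$ continues
$y_{i+1},r_{i+1},\ldots,r_s,y_j$. The node $y_j$ is called, since the new tip $r_{j-1}$ points to it and it accepts.

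\paragraph{Rule~4.}
Every rematched node is at the offer it now holds or accepts it. So (I2) holds, and putting the nodes at rest preserves (I1).

\paragraph{Rule~5.}
Neutral matched nodes are at rest, so $Z$ is inner. The transfer of $o$ is less than $D^{o'}(e) \le \capp_Z(e)$, so $o$ is a position. It is
above the current position of $Z$, so no demand of $Z$ drops. It is not above the position of $Z$ at rest, and it differs from $o'$ because
the partner of $Z$ is off the path. So $Z$ still accepts $o'$. After the tip passes, $e$ has margin $U_Z > 0$, the node $Z$ points to the
tip, and the tip accepts. Thus the walks that ended at $Z$ now arrive at the path.

\paragraph{Rule~6.}
The demands of $Z$ do not drop, and $Z$ still accepts $o$ since rule~5 did not apply. A walk that ended at $Z$ came through the partner of
$Z$, which is now on the path.

\paragraph{Rule~7.}
The demands of the children on the ports of $Z$ are at least the caps of $Z$, and the edges between children have positive margins in the
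ring. So (I1) holds. The offer $o'$ is valid for $C_0$ and accepted at $g_0$. Each $C_{2i-1}$ holds $g_{2i-1}$, and $C_{2i}$ accepts the
opposite offer. This gives (I2) and (I4). Since rule~5 did not apply, the transfer of $o$ is at least $\capp_Z(e)$, so $C_j$ accepts $o$ at
$g_j$.

Suppose $Z$ was inner. A walk that ended at $Z$ now enters $C_0$. If $j$ is even, it continues through $C_1,\ldots,C_j$, and $C_j$ is
called. This also covers the walks from the new outer nodes. If $j$ is odd, then the appended nodes satisfy (I3) by the definition of a ring.
The new tip $C_{2\ell}$ points to $C_0$, which accepts, so $C_0$ is called. \qed

\paragraph{\bf Proof of Claim~\ref{clm:range}.}
A demand drops only when the tip passes a position $(t,f)$, and it then becomes $t$. So for the lower bound it suffices to show that
$t \ge -\Phi$.

For the sake of the argument, rematch $r_{i-1}$ to $y_i$ for $1 \le i \le s$, with $r_{i-1}$ holding its position. This leaves the tip
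unmatched. Using Theorem~\ref{thm:cert}(a), complete the tip for $(t,f)$ and every matched node for the offer it now holds. Each of these
completions certifies its transfer together with the current demands of the node, at level $K$. We obtain a matching of $G$ that exposes
only the endpoint $v$ of $f$ in the tip and the neutral unmatched vertices. Since $G$ has a perfect matching, there is an augmenting path
$P$ from $v$ to a neutral unmatched vertex $z$.

Cut $P$ along the nodes, and attach $f$ as an old end to the piece that starts at $v$. Every piece is a segment, with at most two
exceptions. One is the piece $z$, to which we assign minus its demand, i.e., $-n\Gamma-\Lambda$. The other is the piece $v$ when $P$ begins
with $f$; we assign to it $t - D^{(t,f)}(f) \ge -\Lambda$. The gains of the segments add up to at least $-K\Lambda n$. As in
\eqref{eq:split}, the total over all pieces is $t - w(P)$ minus a sum of margins, where $w(P) \ge -n^2\Gamma$ is the weight of the new edges
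of $P$ minus that of its old edges. Hence
\[ t \ \ge \ -n^2\Gamma - n\Gamma - 2\Lambda - K\Lambda n \ \ge \ -\Phi. \]

For the upper bound, suppose a node holds $(t',e)$. By (I2), its demand on $e$ is at most $t'+\Lambda$, so $t' \ge -\Phi-\Lambda$. The same
is true of its partner, so $t' \le n\Gamma + \Phi + \Lambda$. Therefore a node that is a single vertex has demands at most
$n\Gamma+\Phi+2\Lambda \le 2\Phi$, whether it is matched or not. The demands of a blossom are at most its caps, and these are earlier
demands of its children. So the bound holds for all nodes by induction. \qed

\end{document}
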